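\documentclass[a4paper,11pt]{article}
\usepackage{amsfonts,amsmath,amssymb}
\usepackage[T1]{fontenc}

\def\Re{\mathop{\rm Re}\nolimits}
\def\Im{\mathop{\rm Im}\nolimits}
\newcommand{\ind}{\mathrm{index}\,}
\newcommand{\mc}{\mathcal}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\wh}{\widehat}

\newenvironment{rmk}{\begin{trivlist}\item[]{\bf Remark:}}{\end{trivlist}}
\newenvironment{prf}[1][]{\begin{trivlist}\item[]{\bf Proof#1: }}{\hfill $\blacksquare$ \end{trivlist}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{definition}[thm]{Definition}
\newtheorem{prp}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}

\begin{document}
\title{Counts of associative submanifolds with boundary\\ are not invariant}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\centerline{\textbf{Abstract}}
Let $X$ be a compact coassociative submanifold for a closed, or a coclosed and tamed, $G_2$--structure. We prove that counts of associative submanifolds with boundary in $X$ are not deformation invariant, whichever non--zero weights are attached to their topological types. For every compact connected oriented $3$--manifold with non--empty boundary we construct a path of structures, in a fixed cohomology class, along which a single rigid associative of this type disappears and leaves no associative current in its homology class. Along a second path, a single rigid embedded associative gives way to two rigid immersed ones, and no embedded one remains. The ambient manifold is open, but nothing escapes to infinity, splits into pieces or becomes multiply covered. This proves, in a precise form, a negative expectation of Joyce about Floer theory for coassociatives.

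\section{Introduction}
A $G_2$--structure on a $7$--manifold singles out the {\em associative} $3$--folds and the {\em coassociative} $4$--folds of Harvey and Lawson~\cite{hala82}. They are often compared with holomorphic curves and lagrangian submanifolds. Building on McLean's deformation theory~\cite{mc98} and its extension by Akbulut and Salur~\cite{aksa07}, Gayet and Witt~\cite{gawi} showed that the comparison extends to boundary value problems. The deformations of a compact associative $Y$ with boundary in a coassociative $X$ are governed by an elliptic operator of index
\begin{equation}\label{index}
\ind(X,Y)=\sum_j(e_j+1-g_j),
\end{equation}
where $g_j$ is the genus of the $j$--th boundary component and $e_j$ is the Euler number of its normal bundle in $X$. When the index vanishes one would like to count solutions, and so obtain $G_2$--analogues of open Gromov--Witten invariants and of Floer theory. This is in the spirit of the programme of Donaldson and Segal~\cite{dose}. Leung, Wang and Zhu~\cite{lewa},~\cite{lwz} took a first step. They constructed thin associatives between two nearby coassociatives and conjectured that their number is a Seiberg--Witten invariant.

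\bigskip

For closed associatives, the naive count is expected to jump when two of them cross, when a conical singularity forms, or when a multiple cover appears. Gluing theorems for the first two transitions are due to Nordstr\"om~\cite{no} and Bera~\cite{be}. Joyce~\cite{jo16} and Doan and Walpuski~\cite{dowa} have proposed ways to compensate for such jumps, by weights depending on the topology of the associative and by wall--crossing terms. For associatives with boundary, Joyce~\cite[Sections 1 and 6.2]{jo16} expects on heuristic grounds that no deformation invariant Floer theory can be built from such counts. We know of no earlier proof of a statement of this kind.

\bigskip

In this paper, we prove that weights cannot repair the count with boundary, and that it jumps even when no splitting takes place. We prescribe an arbitrary compact connected oriented $3$--manifold $Y$ with non--empty boundary and arbitrary Euler numbers for which~(\ref{index}) vanishes. We then construct two paths of $G_2$--structures, with a compact coassociative $X$, and determine the associative {\em currents} in a relative homology class at their ends. The result (Theorem~\ref{main}) reads
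$$
\begin{array}{lccc}
\mbox{(A)}&\mbox{nothing}&\longleftrightarrow&\mbox{one rigid immersed copy of }Y,\\[2pt]
\mbox{(B)}&\mbox{one rigid embedded copy of }Y&\longleftrightarrow&\mbox{two rigid immersed copies of }Y.
\end{array}
$$
On the right of~(B), any further solution is a smooth immersion of index one, and no solution is embedded. Along both paths the cohomology class is fixed, all solutions stay in a compact set, and none of them is a sum of two others. The structures can be taken closed, as in~\cite{lwz}, or coclosed and tamed, as in~\cite{jo16}. The theorem applies in particular to balls, which are the obvious analogues of holomorphic disks, and to the products $\Sigma_g\times[0,1]$ occurring in~\cite{lwz}.

\bigskip

The cause is an asymmetry between positive and negative double points of the boundary. Suppose that an associative of index $-1$ appears at $t=0$ in a one--parameter family, and that its boundary meets that of a rigid associative. At a positive intersection point the two can be joined by half of a Lawlor neck, which produces a rigid associative for $t>0$. At a negative point they cannot be joined. Since intersection points are born in pairs of opposite sign, the number of solutions for $t>0$ is not constant. The main difficulty is to keep control of all associative currents through the birth, where no gluing theory is available. We do this by an exact identity (Lemma~\ref{positive}), which shows that the flux passing from one associative to the other has a sign and vanishes only if the current splits.

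\bigskip

The theorem is local: the ambient manifold is a neighbourhood of $X$ and of the associatives, and its $G_2$--structure has torsion. A simpler disappearance in flat $\R^7$, for one topological type, is given in Section~\ref{flat}. We do not construct compact examples with holonomy $G_2$, and we do not exclude theories which use data other than such weighted counts.

\bigskip

The neck is due to Harvey and Lawson~\cite{hala82} and Lawlor~\cite{la}, and its flux is the invariant which governs Joyce's special lagrangian connected sums~\cite{jo03}. The existence proof in Section~\ref{gluing} follows the usual gluing scheme, as in~\cite{bu},~\cite{no} and~\cite{be}. For geometric measure theory our references are~\cite{fe} and~\cite{si}.

\section{Associatives with boundary}
\subsection{The flat model}\label{model}
On $\R^7=\R\oplus\C^3$, with coordinates $(x_0,z_1,z_2,z_3)$, K\"ahler form $\omega_0$ and $\Omega_0=dz_1\wedge dz_2\wedge dz_3$, we put
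$$
\varphi_0=dx_0\wedge\omega_0+\Re\Omega_0,\qquad\psi_0=\star\varphi_0=\tfrac12\omega_0^2-dx_0\wedge\Im\Omega_0.
$$
An oriented $3$--plane $E$ is associative if $\varphi_0$ restricts to its volume form. In this case $v\llcorner\varphi_0$ vanishes on $E$ for $v\perp E$, and $v\llcorner\psi_0$ vanishes on $E$ for all $v$. In particular $\Im\Omega_0$ vanishes on $E$. Define a vector valued $3$--form by $\langle\chi,v\rangle=v\llcorner\psi_0$. Its value on a $3$--plane is orthogonal to that plane, and is zero exactly if the plane is associative up to orientation~\cite{hala82}.

\bigskip

The reflection $\sigma_0(x_0,z_1,z_2,z_3)=(-x_0,z_1,z_2,-z_3)$ reverses $\varphi_0$ and fixes the coassociative plane $X_0=\C^2$. The stabiliser of $X_0$ in $G_2$ is $SO(4)$, and $X_0^\perp\cong\Lambda^2_+X_0$. An oriented $2$--plane $e\wedge e'$ in $X_0$ bounds an associative half--space with {\em conormal} $v=e\times e'\in X_0^\perp$. Taking self--dual and anti--self--dual parts identifies the oriented $2$--planes with pairs $(v,w)\in S^2\times S^2$. Two of them are transverse if and only if
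\begin{equation}\label{sign}
\langle v_1,v_2\rangle-\langle w_1,w_2\rangle
\end{equation}
is non--zero, and this number has the sign of their intersection. We shall use the associative half--spaces
$$
H_0=\{x\in\R^3\subset\C^3\,|\,x_3\geq0\},\qquad H_+=e^{i\pi/3}H_0,\qquad H_-=e^{2\pi i/3}H_0,
$$
and the planes $P_0,P_+,P_-$ containing them. With transported orientations, $\R^2$ and $e^{i\theta}\R^2$ meet negatively in $\C^2$. Multiplication by $e^{2\pi i/3}$ preserves the associative orientation, while multiplication by $e^{i\pi/3}$ reverses it. Hence $\partial H_0$ meets $\partial H_+$ positively and $\partial H_-$ negatively.

\bigskip

The functions $m_{jk}=\Im(\overline{z}_jz_k)$ form the moment map of $SO(3)$ on $\C^3$. Their common zero set is $\mc{N}=\{\gamma x\,|\,\gamma\in\C,\,x\in S^2\}$. A special lagrangian plane tangent to $\mc{N}\setminus\{0\}$ contains the orbit directions, and is therefore tangent to a level set of $\Im\gamma^3$. These level sets foliate $\mc{N}\setminus\{0\}$. The leaves are the punctured planes $P_0,P_+,P_-$ and the {\em necks} $\rho\,e^{ij\pi/3}L$ for $\rho>0$ and $j=0,1,2$, where
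$$
L=\{\gamma x\,|\,x\in S^2,\ \Im\gamma^3=1,\ 0<\arg\gamma<\pi/3\}\cong\R\times S^2.
$$
The two ends of $L$ are graphs of order $O(r^{-2})$ over $P_0$ and $P_+$. The plane $X_0$ cuts $L$ into two halves, one of which is asymptotic to $H_0\cup H_+$. The conjugate neck $\overline{L}$ joins $P_0$ to $P_-$. Its halves are asymptotic to $H_0\cup\sigma_0H_-$ and to $\sigma_0H_0\cup H_-$, so that
\begin{equation}\label{nohalf}
\mbox{no half of a neck is asymptotic to }H_0\cup H_-.
\end{equation}

\subsection{The moduli space}
Let $X$ be a closed oriented $4$--dimensional submanifold of a $7$--manifold $M$.

\begin{definition}
{\rm A {\em tamed structure} on $(M,X)$ is a $G_2$--structure $\varphi$ for which $X$ is coassociative, together with a closed positive $3$--form $\tau$ which pulls back to zero on $X$ and is positive on all associative planes of $\varphi$. We call it {\em closed} if $\tau=\varphi$, and {\em coclosed} if $\psi=\star\varphi$ is closed.}
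\end{definition}

By an {\em associative current} we mean a rectifiable $3$--current $T$ with integer multiplicities, finite mass and compact support, whose tangent planes are almost everywhere associative and whose boundary is supported in $X$. It defines a class in $H_3(M,X;\R)$. We write $\mc{M}_\alpha(\varphi)$ for the set of associative currents in the class $\alpha$. Over a compact subset of $M$, their mass is bounded by a multiple of $\langle[\tau],\alpha\rangle$.

For an associative immersion of a compact $3$--manifold with boundary in $X$, the linearisation $D$ of $\chi$ is a Dirac operator on the normal bundle plus a term of order zero. On normal fields which are tangent to $X$ along the boundary, it is elliptic with index~(\ref{index}), see~\cite[Section 4]{gawi}. We call the immersion {\em rigid} if $D$ is bijective. A {\em type} $(Y,e)$ consists of a compact connected oriented $3$--manifold $Y$ with $\partial Y\neq\emptyset$ and integers $e=(e_j)$ such that $\sum(e_j+1-g_j)=0$.

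\begin{thm}\label{main}
Let $(Y,e)$ be a type. For each of the statements {\rm(A)} and {\rm(B)} below there exist an open $7$--manifold $M$, a closed connected $4$--manifold $X\subset M$, a class $\alpha$ and a smooth path $(\varphi^s,\tau^s)$, $0\leq s\leq1$, of tamed structures on $(M,X)$ for which the statement holds.
\begin{enumerate}
\item[\rm(A)] $\mc{M}_\alpha(\varphi^0)$ is empty, and $\mc{M}_\alpha(\varphi^1)$ consists of a single rigid immersion of type $(Y,e)$.
\item[\rm(B)] $\mc{M}_\alpha(\varphi^0)$ consists of a single rigid embedding of type $(Y,e)$, whose interior is disjoint from $X$. The elements of $\mc{M}_\alpha(\varphi^1)$ are smooth immersions of index $0$ or $1$, and none is embedded. Exactly two have index $0$. These are rigid and of type $(Y,e)$, their interiors are disjoint from $X$, and the boundary of each has one positive and one negative double point.
\end{enumerate}
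The structures can be chosen all closed or all coclosed, and $[\tau^s]\in H^3(M,X;\R)$ is constant. For all $s$, the elements of $\mc{M}_\alpha(\varphi^s)$ are supported in one compact subset of $M$, and none of them is the sum of two non--zero associative currents.
\end{thm}

\begin{cor}
Give each rigid associative a weight in $\mathbb{Q}$ or $\Z_2$. Assume that up to sign the weight depends only on the type, on the algebraic number of double points of the boundary, and on the algebraic number of interior intersections with $X$. Suppose that the weighted count of immersed associatives of index zero, or that of embedded ones, is invariant under paths as in Theorem~\ref{main}. Then every rigid embedded associative with non--empty boundary and interior disjoint from $X$ has weight zero.
\end{cor}
\begin{prf}
If $w$ is the weight in question, then~(B) gives $\pm w=\pm w\pm w$ for the first count and $\pm w=0$ for the second.
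\end{prf}

\subsection{Reflections}
Our manifolds will carry an involution $\sigma$ with fixed locus $X$ and $\sigma^*\varphi=-\varphi$. If $T$ is an associative current, then so is its {\em double} $\wh{T}=T-\sigma_\#T$. The double has no boundary, because $\sigma$ acts trivially on flat chains supported in $X$~\cite[4.1.15]{fe}. Where $\wh T$ is smooth of multiplicity one, $T$ is a union of components of $\wh{T}\setminus X$. For a smooth associative, the boundary value problem of~\cite{gawi} is the same as the operator $D$ of the double acting on {\em equivariant} normal fields. All normal fields on doubles are understood to be equivariant.

An associative cycle has generalised mean curvature bounded by a multiple of $|d\varphi|$, and its mass measure is given by $\varphi$. Moreover $X$ has mass zero, since it has no associative tangent planes. The compactness theorem, the monotonicity formula and Allard's theorem~\cite{al},~\cite{si} therefore give the following statement, and its local version.
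\begin{enumerate}
\item[(C)] Let $T_k$ be associative currents for a smoothly convergent sequence of such structures, with bounded mass and with supports in a compact set. Then a subsequence converges to an associative current $T$, which is non--zero if the $T_k$ are. The doubles converge as varifolds and their supports converge in the Hausdorff sense. Near a point where $\wh{T}$ is smooth of multiplicity one, the same is true of $\wh{T}_k$ for large $k$, and the convergence is smooth.
\end{enumerate}

\section{A family of $G_2$--manifolds}\label{family}
We treat the closed and the coclosed case together.

\subsection{Two local lemmas}
\begin{lem}\label{closing}
Let $\beta$ be a form on a tubular neighbourhood of a submanifold $Z$, and assume that $d\beta$ pulls back to zero on $Z$. Then there is a closed form which agrees with $\beta$ at the points of $Z$, and also over every open subset of $Z$ above which $\beta$ is closed. The construction is equivariant and depends smoothly on parameters.
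\end{lem}
\begin{prf}
Take $\beta-h\,d\beta$, where $h$ is the homotopy operator of the radial contraction onto $Z$.
\end{prf}

By a {\em variation} we mean the addition of a small multiple of an exact form to $\varphi$ in the closed case, and to $\psi$ in the coclosed case. The next lemma is close to the perturbation arguments of Gayet~\cite[Section 2]{ga}.

\begin{lem}\label{variation}
Let $Z$ be associative with normal bundle $\nu$, and let $f$ be a function on $Z$ supported near a point $x$. There are variations supported over the support of $f$ with either of the following effects.
\begin{enumerate}
\item The value of $\chi$ on $Z$ changes at the rate $fn$, for a given local section $n$ of $\nu$.
\item The structure along $Z$ is unchanged, and $D$ changes at the rate $fA$. Here $A$ is an endomorphism of $\nu$ with $\langle A_xn,n'\rangle\neq0$, for given non--zero $n,n'\in\nu_x$.
\end{enumerate}
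\end{lem}
\begin{prf}
Let $e_1,e_2,e_3$ be a local oriented orthonormal frame of $Z$, and let $q$ be a function on $\nu$ which is linear or quadratic on the fibres. In the coclosed case add $d(fq\,e^{123})$. To leading order in the distance from $Z$, this changes $\chi(e_1,e_2,e_3)$ by $f\nabla q$. In the closed case add $d(fq\,e^{23})$. The change is now $cf\,e_1\times\nabla q$ with a universal constant $c$, because the $SO(4)$--equivariant maps $\nu^*\otimes\Lambda^2T^*Z\to\nu$ are the multiples of Clifford multiplication. We have $c\neq0$, since $\nu^*\otimes\Lambda^2T^*Z$ contains the changes of $\varphi$ induced by all linear maps $TZ\to\nu$, and these do not all keep $TZ$ associative. Linear $q$ give the first claim and quadratic $q$ the second.
\end{prf}

\subsection{The two pieces}
We construct neighbourhoods $U_1$ and $U_2$ of closed associatives $\wh{Y}_1$ and $\wh{Y}_2$, with involutions $\sigma$ and fixed loci $X_1$ and $X_2$. Each $\wh Y_i$ is the double of a half $Y_i$ with boundary $\Sigma_i\subset X_i$. Each $U_i$ has a {\em flat chart} around a point of $\Sigma_i$, in which $\varphi=\tau=\varphi_0$ and $\sigma=\sigma_0$. Along $\wh{Y}_i$ we shall have $\tau=\varphi$.

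\bigskip

\textbf{A ball of index $-1$.} Let $Q=\{\sum w_j^2=1\}\subset\C^4$, and let $\Omega$ be the holomorphic extension of the volume form of the real sphere $S^3\subset Q$. On $\R\times Q$ let $\sigma$ change the signs of $x_0$ and $w_4$. Complexifying an equivariant, volume preserving, real analytic chart of $S^3$ at a point of the equator gives coordinates in which $\Omega=\Omega_0$, $\sigma=\sigma_0$ and $S^3=\R^3$. Choose an invariant metric on $S^3$ with volume form $\Omega$ which is euclidean near that point. Choose an invariant function near $S^3$ which equals $|\Im z|^2$ near that point and, up to third order terms, is the squared length in the directions $iTS^3$. It is the potential of a K\"ahler form $\omega$ near $S^3$. We put
$$
\tau=dx_0\wedge\omega+\Re\Omega,
$$
and take $\varphi=\tau$ in the closed case and $\psi=\frac12\omega^2-dx_0\wedge\Im\Omega$ in the coclosed case. In both cases
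\begin{equation}\label{psi}
\psi=\tfrac12\mu_1\omega^2-\mu_2\,dx_0\wedge\Im\Omega
\end{equation}
with positive functions $\mu_1,\mu_2$ which equal $1$ along $\wh{Y}_1=\{0\}\times S^3$. Hence $\Im\Omega$ vanishes on all associative planes. Let $Y_1$ be the hemisphere which is $H_0$ in the chart.

Write normal fields as $f\partial_{x_0}+i\theta^\sharp$, with a function $f$ and a $1$--form $\theta$. The forms $\omega$, $dx_0$ and $\Im\Omega$ pull back to zero on $\wh{Y}_1$. So by~(\ref{psi}), up to the signs of the terms,
\begin{equation}\label{sl}
D(f,\theta)=(d^*\theta,\ df+\star d\theta).
\end{equation}
An element of the kernel has $f$ constant and $\theta=0$. Equivariance makes $f$ odd, so $D$ is injective. Its image is $L^2$--orthogonal to $\partial_{x_0}$. The equator $\Sigma_1$ is a lagrangian sphere in the complex surface $X_1$. It thus has Euler number $-2$, and $Y_1$ has index $-1$.

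Next we add a parameter $t$. By Lemma~\ref{variation} there is an equivariant variation $\varphi^t$, supported away from $X_1$ and from a smaller flat chart, which changes $\chi$ on $\wh{Y}_1$ at a rate $\xi$ with $\int\langle\xi,\partial_{x_0}\rangle\neq0$. In particular $\xi$ is not in the image of $D$. Write
\begin{equation}\label{zeta}
-\mu_2^{-1}\,\partial_{x_0}\llcorner\psi^t=\Im\Omega+t\zeta_t .
\end{equation}
This form vanishes on the associative planes of $\varphi^t$. The $3$--form $\zeta_t$ is smooth in $t$ and supported where the variation is. We scale $t$ so that $\int_{\wh{Y}_1}\zeta_0=1$.

\bigskip

\textbf{A rigid associative of type $(Y,e)$.} Give $Y$ a metric which is a product near the boundary. A framing of $Y$, constant along the collar, makes $\nu=Y\times\mathbb{H}$ a Clifford module. This defines a $G_2$--structure on the bundle $TY\oplus\nu$. Over $\partial Y$, the cross product with the inward normal makes $\nu$ a complex bundle of rank two. Choose a line subbundle $\nu_X$ of degree $e_j$ on the $j$--th boundary component. The planes $T\partial Y\oplus\nu_X$ are coassociative, and we use the reflection in them to glue two copies of $\nu$. The result is a vector bundle over the double $\wh{Y}_2$ of $Y_2=Y$, with an involution $\sigma$ and an anti--invariant $G_2$--structure along the associative zero section.

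In orthonormal coordinates $y_1,\ldots,y_4$ of $X_0$, consider the surface
\begin{equation}\label{parabola}
y_3=y_2^2,\qquad y_4=0 .
\end{equation}
Being real analytic, it lies in a unique germ of an associative of $\R^7$~\cite{hala82}, which is then $\sigma_0$--invariant. Identify a neighbourhood of a point of $\partial Y$ equivariantly with a neighbourhood of $0\in\R^7$, so that $\wh{Y}_2$ corresponds to this germ and the two $G_2$--structures agree at the point. The structures for which a given plane is associative form a manifold. We can therefore interpolate, and assume that the two structures agree near the point.

Extend the $3$--form and the $4$--form equivariantly off the zero section, by $\varphi_0$ and $\psi_0$ in this chart, and apply Lemma~\ref{closing} to both. The closed $3$--form is $\tau$. In the closed case it is also $\varphi$, and in the coclosed case the closed $4$--form is $\psi$.

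The operator $D$ of $Y_2$ has index zero. If it is not bijective, take non--zero elements $n$ of its kernel and $n'$ of its cokernel. By unique continuation, both are non--zero at some interior point outside the chart. By Lemma~\ref{variation}, an equivariant variation near this point and its mirror image induces a non--zero map from the kernel to the cokernel. It therefore lowers the dimension of the kernel. After finitely many steps $Y_2$ is rigid.

\subsection{Moving the boundaries}
We plumb $X_1$ and $X_2$ by orientation preserving euclidean motions between small balls in their flat charts. First identify the origin of $X_2$ with a point $o\in\Sigma_1$, in such a way that $\Sigma_1$ becomes the plane $y_1=y_3=0$. By~(\ref{parabola}), the two surfaces meet there only at $o$, and their conormals at $o$ are orthogonal. After composing with a rotation about $\Sigma_1$, we may assume that the conormal of $Y_2$ is $\partial/\partial(\Im z_3)$ in the chart of $U_1$. For statement~(B), we also identify neighbourhoods of a second pair of points, so as to produce an intersection point $p$ with tangent half--spaces $H_0$ and $H_+$. Finally we embed a compact neighbourhood of $\Sigma_1\cup\Sigma_2$ in a closed connected oriented $4$--manifold $X$, for instance a connected sum of the doubles of its components.

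We keep $\Sigma_1$ fixed. We move a neighbourhood of $\Sigma_2$ by an isotopy $j_s$, $0\leq s\leq1$, with the following property.
\begin{enumerate}
\item[($*$)] Near each point of $\Sigma_1\cap j_s\Sigma_2$, the map $j_s$ is a euclidean motion between the flat charts, and the conormal $v_2$ of $Y_2$ satisfies $\Im z_3(v_2)>0$ in the chart of $U_1$.
\end{enumerate}
In the first stage $j_s$ is, near $o$, a translation by $-\epsilon\,\partial/\partial y_3$, where $\epsilon$ runs from a small negative to a small positive value. We cut it off in a ball without creating further intersections. Initially the surfaces are disjoint near $o$. At the end they meet transversally in two points $q_+$ and $q_-$, of the indicated signs.

In the second stage we rotate $\Sigma_2$ about $q_+$ and $q_-$. The planes $(v_2,w_2)$ for which $\Im z_3(v_2)>0$ and~(\ref{sign}) has a given sign form a connected set, because for each such $v_2$ the admissible $w_2$ form a non--empty spherical cap. So there is a path $R_u$ in $SO(4)$, starting at the identity, which moves the tangent plane of $\Sigma_2$ at $q_\pm$ through this set to $\partial H_\pm$. In coordinates centred at $q_\pm$ we compose with the diffeomorphisms $x\mapsto R_{u\eta(|x|)}x$, where $\eta$ equals $1$ near $0$ and has small support. They preserve the spheres about $q_\pm$, and hence create no new intersections.

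In summary, the intersection points at the two ends are as follows.
\begin{equation}\label{table}
\begin{array}{c|c|c}
&s=0&s=1\\\hline
\mbox{(A)}&\mbox{none}&q_+,\ q_-\\
\mbox{(B)}&p&p,\ q_+,\ q_-
\end{array}
\end{equation}
The tangent half--spaces are $H_0,H_+$ at $p$ and $q_+$, and $H_0,H_-$ at $q_-$.

\bigskip

By~($*$) there is a smooth family of metrics $g_s$ on $X$ which agree with the metrics of $X_1$ and $X_2$ near $\Sigma_1$ and $j_s\Sigma_2$. The total space of $\Lambda^2_+(X,g_s)$ has the involution $-1$ and a canonical $G_2$--structure along its zero section. The normal exponential map of $X_i$ identifies a neighbourhood of $\Sigma_i$ in $U_i$ with an open set in this total space. Near the intersection points, the two identifications induce the same flat structure. Extend the given forms equivariantly by a partition of unity, and apply Lemma~\ref{closing} along $X$. This is possible because an anti--invariant $3$--form pulls back to zero on $X$, and so does every $5$--form. If the $U_i$ are thin, the resulting $\tau$ is $C^0$--close to $\varphi$ near $X$, and thus tames it.

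Attaching the remaining parts of $U_1$ and $U_2$, we obtain tamed structures $\varphi^{s,t}$ on a neighbourhood of
$$
W_s=X\cup\wh{Y}_1\cup\wh{Y}_2 .
$$
The two doubles meet only in $\Sigma_1\cap j_s\Sigma_2$, since their conormals are independent there. The structure near $\wh{Y}_i$ is that of $U_i$ and does not depend on $s$.

Let $M_{s,\delta}$ be the union of the $\delta$--neighbourhood of $X$ and the $\delta^2$--neighbourhoods of the $\wh{Y}_i$, for $t=0$. For small $\delta$, it is a disk bundle over $X$ with thickenings of the four halves attached along disjoint loci. These loci vary by an isotopy. We can therefore identify the $M_{s,\delta}$ with one manifold $M$, by equivariant diffeomorphisms which fix $X$. The four halves form a basis of $H_3(M,X)$, and the periods of $\tau$ on them depend neither on $s$ nor on $t$. We put
$$
\alpha=[Y_1]+[Y_2].
$$

\section{The flux through an intersection point}
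Let $s_k\to s$ and $t_k\to0$, and let $T_k\in\mc{M}_\alpha(\varphi^{s_k,t_k})$ converge to $Y_1+Y_2$ as in~(C). Choose small disjoint flat balls $B$ centred at the points of $\Sigma_1\cap j_s\Sigma_2$. These intersections need not be transverse. By~(C), for large $k$ the double of $T=T_k$ consists, outside the balls of half the radius, of two smooth sheets close to $\wh{Y}_1$ and $\wh{Y}_2$. Let $\Gamma$ be the sphere in which the first sheet meets $\partial B$, oriented as part of the boundary of $\wh{T}\llcorner B$. We define the {\em flux}
$$
\Phi_B(T)=\int_\Gamma\lambda,\qquad\mbox{where }d\lambda=\Im\Omega_0.
$$
It does not depend on the primitive $\lambda$, and $\Gamma$ may be replaced by any cycle homologous to it in $\wh{T}\llcorner B$. The neck $\rho L$ has flux $4\pi\rho^3/3$.

The form $\Im\Omega$ vanishes on $\wh{Y}_1$, so it is exact on $U_1$. Stokes' theorem on the first sheet and~(\ref{zeta}) give
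\begin{equation}\label{balance}
\sum_B\Phi_B(T_k)=t_k\int_{\wh{T}_k}\zeta_{t_k}=t_k\big(1+o(1)\big).
\end{equation}

We say that $T$ {\em splits} in $B$ if $T\llcorner B$ is the sum of two associative currents with boundary in $X\cup\partial B$, each of which contains exactly one of the two sheets near $\partial B$.

\begin{lem}\label{positive}
If the balls are small and $k$ is large, then $\Phi_B(T)\geq0$. Equality holds if and only if $T$ splits in $B$.
\end{lem}
\begin{prf}
We work in the chart of $U_1$ and put $y=(x_0,z_3)$ and $\vartheta=\arg z_3$. By~($*$), the conormal of $Y_2$ at the centre has argument $\vartheta_2\in(0,\pi)$. Fix a positive $\epsilon<\frac14\min(\vartheta_2,\pi-\vartheta_2)$. Near $\partial B$, the two sheets of $T$ have boundary in $X_0$ and are $C^1$--close to $Y_1$ and $Y_2$. So, away from $X_0$, they satisfy $|\vartheta|<\epsilon$ and $|\vartheta-\vartheta_2|<\epsilon$ respectively, and $|x_0|\leq C|z_3|$.

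The boundary of $T\llcorner B$ thus lies in $X_0\times\mc{C}$, where $\mc{C}$ is a closed convex cone in the $y$--space on which $-\epsilon\leq\vartheta\leq\vartheta_2+\epsilon$ and $|y|\leq C'|z_3|$. Since $T\llcorner B$ is calibrated, the convex hull property shows that it is supported in $X_0\times\mc{C}$. In particular $\vartheta$ is a smooth real function on its support minus $X_0$, and $|d\vartheta|\leq C'/|y|$.

Let $K=|z_3|^2\nabla\vartheta$ be the generator of the rotation of $z_3$. It preserves $\omega_0$ and multiplies $\Omega_0$ by $i$. Hence $\lambda=-K\llcorner\varphi_0$ is a primitive of $\Im\Omega_0$, with $\sigma_0^*\lambda=-\lambda$ and $|\lambda|\leq C|y|$. Let $\eta(\vartheta)$ equal $1$ for $\vartheta\leq\epsilon$ and $0$ for $\vartheta\geq\vartheta_2-\epsilon$, with $\eta'<0$ in between. On an associative plane $E$, the form $\Im\Omega_0$ vanishes, and only the component $K^E$ of $K$ in $E$ contributes to $K\llcorner\varphi_0$. Therefore
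$$
d(\eta\lambda)_{|E}=-\eta'\,d\vartheta(K^E)\,\mathrm{vol}_E=|\eta'|\,|z_3|^2\,|\nabla^E\vartheta|^2\,\mathrm{vol}_E .
$$
Multiply $\eta\lambda$ by a cut--off function which vanishes for $|y|\leq\kappa$ and equals $1$ for $|y|\geq2\kappa$, and apply Stokes' theorem. The term containing the derivative of the cut--off is bounded and supported in $\kappa\leq|y|\leq2\kappa$, so its integral tends to zero with $\kappa$. We obtain
$$
\Phi_B(T)=2\int_B|\eta'|\,|z_3|^2\,|\nabla^T\vartheta|^2\,d\|T\|\ \geq\ 0 .
$$
If the integral vanishes, then almost every slice of $T$ by $\vartheta=c$, for $\epsilon<c<\vartheta_2-\epsilon$, is zero in $B\setminus X_0$. The restrictions of $T$ to $\vartheta<c$ and $\vartheta\geq c$ then give a splitting. Conversely, if $T$ splits, then $\Gamma$ bounds an associative current in $B$, on which $\Im\Omega_0$ vanishes.
\end{prf}

\begin{prp}\label{isolated}
Let $\delta$ be sufficiently small. If $s_k\to s$, $t_k\to0$ and $T_k\in\mc{M}_\alpha(\varphi^{s_k,t_k})$ is supported in $\overline{M}_{s_k,\delta}$, then $T_k\to Y_1+Y_2$. If moreover $t_k\neq0$, then for large $k$ the current $T_k$ is not the sum of two non--zero associative currents.
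\end{prp}
\begin{prf}
By~(C), the first claim follows if, for $t=0$ and all $s$, the current $Y_1+Y_2$ is the only element of $\mc{M}_\alpha$ supported in $\overline{M}_{s,\delta}$. Suppose that this fails for a sequence $\delta_k\to0$, with currents $T_k\neq Y_1+Y_2$. A subsequence converges to an associative current supported in some $W_s$. It has no mass on $X$. By the constancy theorem it is a combination of the four halves, and as its class is $\alpha$, it equals $Y_1+Y_2$.

By~(\ref{balance}) and Lemma~\ref{positive}, $T_k$ splits in every ball. So $T_k$ is the sum of two associative currents, which converge to $Y_1$ and $Y_2$. By~(C), their doubles are graphs of normal fields over $\wh{Y}_1$ and $\wh{Y}_2$ which tend to zero smoothly. Both operators $D$ are injective, so these fields vanish for large $k$. This is a contradiction.

For the second claim, suppose that a subsequence of the $T_k$ decomposes. The summands have non--zero limits with sum $Y_1+Y_2$, and these must be $Y_1$ and $Y_2$. Then $T_k$ splits in every ball, and~(\ref{balance}) gives $t_k=0$.
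\end{prf}

From now on we fix such a $\delta$ and take $M=M_{s,\delta}$.

\section{The formation of necks}
In this section and the next, $s$ is $0$ or $1$, so that the intersection points are those of~(\ref{table}). We first classify the possible bubbles. Smooth exact special lagrangians asymptotic to two planes are classified in~\cite{ijs}. We need a statement for currents, and for our planes it follows from symmetry.

\begin{lem}\label{bubble}
Let $P=P_\pm$, and let $Z$ be a $\sigma_0$--invariant associative cycle in $\R^7$. Suppose that outside a compact set $Z$ consists of two graphs, of multiplicity one and slope $O(1/r)$, over $P_0$ and $P$. Then, after a translation in $X_0$, the cycle $Z$ is either $P_0+P$ or a neck joining these planes.
\end{lem}
\begin{prf}
Each graphing function $f$ solves the minimal surface system, so $\Delta f=O(r^{-4})$. Hence $f=c+a/r+O(r^{-3/2})$ with constant vectors $c$ and $a$, and with corresponding bounds on the derivatives. In the associative equation, the Dirac operator applied to $a/r$ has length $|a|r^{-2}$, while all other terms are smaller. Thus $a=0$. By invariance the two constants $c$ lie in $X_0$. Since $P_0\cap X_0$ and $P\cap X_0$ are transverse in $X_0$, one translation removes both.

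Now $x_0$ and the $m_{jk}$ tend to zero at infinity on $Z$. By the maximum principle for stationary varifolds, $x_0$ vanishes on $Z$, so its tangent planes are special lagrangian. The hessian of $m_{jk}$ has trace zero on lagrangian planes, so the $m_{jk}$ vanish on $Z$ as well. Thus $Z$ is supported in $\mc{N}$ and tangent to the foliation of Section~\ref{model}. Being a cycle, it is a union of leaves with multiplicities. All leaves are unbounded, and the claim follows by comparing ends.
\end{prf}

\begin{prp}\label{necks}
Let $t_k\to0$ and $T_k\in\mc{M}_\alpha(\varphi^{s,t_k})$. After passing to a subsequence, one of the following holds at each intersection point, taken as the origin.
\begin{enumerate}
\item[\rm(S)] Near the origin, $\wh{T}_k$ is the sum of two smooth disks which converge smoothly to $\wh{Y}_1$ and $\wh{Y}_2$.
\item[\rm(N)] The intersection is positive. There are $x_k\to0$ in $X_0$ and $\rho_k\to0$ such that $\rho_k^{-1}(\wh{T}_k-x_k)$ converges to $L$, smoothly on compact sets. For $R\rho_k\leq r=|x-x_k|\leq1/R$, the double consists of two graphs over $x_k+P_0$ and $x_k+P_+$, for which $\sup\sum_{j\leq3}r^{j-1}|\nabla^jf|$ tends to zero as first $k$ and then $R$ tends to infinity.
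\end{enumerate}
The flux is zero in case {\rm(S)} and $(4\pi/3+o(1))\rho_k^3$ in case {\rm(N)}.
\end{prp}
\begin{prf}
Let $P=P_\pm$ be the tangent plane of $\wh{Y}_2$, and fix a small $\epsilon$. Choose $r_0$ so that the tangent planes of $\wh{Y}_2$ in $B_{2r_0}$ are within $\epsilon^2$ of $P$. For $x\in X_0\cap B_{r_0/2}$, call $(x,\rho)$ {\em good} if, in $B_{r_0}(x)\setminus B_\rho(x)$, the cycle $\wh{T}_k$ consists of two smooth graphs of multiplicity one over $x+P_0$ and $x+P$ with $|f|/r+|\nabla f|\leq\epsilon$. Let $\rho_k$ be the infimum of the radii of good pairs. Then $\rho_k\to0$ by Proposition~\ref{isolated} and~(C).

Suppose first that $\rho_k=0$ along a subsequence. Then $\wh{T}_k$ consists of two Lipschitz graphs in a punctured ball. Each extends to an invariant cycle across the puncture. These cycles converge to $\wh{Y}_1$ and $\wh{Y}_2$ with multiplicity one, and~(C) gives~(S).

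Otherwise choose good pairs $(x_k,2\rho_k)$. Any limit of the $x_k$ lies on both $\wh{Y}_i$, so $x_k\to0$. On each of the two graphs, let $h$ be the distance in the grassmannian from the tangent plane to $P_0$ or $P$ respectively. The Gauss map of a minimal submanifold is harmonic~\cite{ruvi}, and the distance from a point is convex near that point. So $h$ is subharmonic. The function $1/r$ is superharmonic on any minimal $3$--fold. Comparing the two on $2\rho_k\leq r\leq r_1$, for any fixed $r_1\leq r_0$, we find
\begin{equation}\label{tilt}
h\leq\min(Cr_1,\epsilon^2)+o(1)+C\rho_k/r .
\end{equation}
By monotonicity and~(C), a subsequence of $\rho_k^{-1}(\wh{T}_k-x_k)$ converges to a cycle $Z$. By~(\ref{tilt}), Lemma~\ref{bubble} applies to $Z$.

Suppose that $Z$ is a pair of planes through a point $c\in X_0$. Fix $R$ so large that $C/R<\epsilon^2$. Between the radii $\rho_k/2$ and $R\rho_k$ about $x_k+\rho_kc$, the rescaled doubles converge smoothly to these planes. Further out we have $h\leq3\epsilon^2$ by~(\ref{tilt}), and integration along rays gives $|f|\leq C\epsilon^2r$. So $(x_k+\rho_kc,\rho_k/2)$ is good for large $k$, contrary to the definition of $\rho_k$.

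Hence $Z$ is a neck, and the convergence is smooth. The rescaled $T_k$ converge to one half of this neck. Each of the two graphs is cut by $X_0$ into two halves, and $T_k$ contains the same half at the inner and at the outer radius. So the half neck is asymptotic to $H_0\cup H_\pm$, and~(\ref{nohalf}) shows that the intersection is positive. After adjusting $x_k$ and $\rho_k$ we have $Z=L$. The bounds in~(N) follow from~(\ref{tilt}), integration along rays and elliptic estimates. Finally, we compute the flux on a sphere in the neck.
\end{prf}

\begin{cor}\label{smooth}
For small $t>0$, every $T\in\mc{M}_\alpha(\varphi^{s,t})$ is a smooth immersion with interior disjoint from $X$. It is obtained from $Y_1$ and $Y_2$ by boundary connected sums at a non--empty set $I$ of positive intersection points, and the other intersection points persist as transverse double points of its boundary. There are no further double points. The index is $|I|-1$, and if $|I|=1$ the type is $(Y,e)$.
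\end{cor}
\begin{prf}
Apply Proposition~\ref{necks} to arbitrary sequences $t_k\to0$. The set $I$ is not empty, by~(\ref{balance}). The self--intersection number of an immersed surface is its normal Euler number plus twice its algebraic number of double points. So each neck raises the total Euler number by $2$, while it lowers the Euler characteristic of the boundary by $2$. By~(\ref{index}) it raises the index by $1$. If there is one neck, the ball $Y_1$ does not change the diffeomorphism type of $Y_2$, and the Euler number of the component concerned becomes $e_j-2+2=e_j$.
\end{prf}

\section{Existence and uniqueness}\label{gluing}
Fix a positive intersection point and take it as the origin. We say that a sequence $Z_k$ of invariant immersed closed $3$--manifolds has a {\em neck of size} $\rho_k$ if it satisfies~(N) with $x_k=0$ and converges smoothly to the immersion $\wh{Y}_1\sqcup\wh{Y}_2$ away from the origin. Let $r$ be a smooth positive function which is $|x|$ near the origin. For normal fields on $Z_k$ we use the norms
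$$
\|V\|=\|rV\|_{C^{1,1/2}},\qquad\|V\|'=\|r^2V\|_{C^{0,1/2}},
$$
in which derivatives and H\"older quotients are taken with respect to $r^{-2}g$.

Let $F(V,t)$ be the value of $\chi$ for $\varphi^{s,t}$ on the graph of $V$, projected to the normal bundle of $Z_k$. If $|V|/r+|\nabla V|$ and $t$ are small, then $F(V,t)=0$ exactly if the graph is associative. Let $D_k$ and $\xi_k$ be the derivatives of $F$ with respect to $V$ and $t$ at $(0,t_k)$, where $t_k\to0$. Choose invariant spheres $\Gamma_k\subset Z_k$ such that $\rho_k^{-1}\Gamma_k$ converges to the waist of $L$, and put
$$
\ell_k(V)=\rho_k^{-1}\int_{\Gamma_k}V\llcorner\Im\Omega_0 .
$$
These functionals are uniformly bounded with respect to $\|\cdot\|$.

\begin{lem}\label{estimate}
There is a constant $C$ such that, for large $k$, all $V$ and all $a\in\R$,
$$
\|V\|+|a|\leq C\big(\|D_kV+a\xi_k\|'+|\ell_k(V)|\big).
$$
\end{lem}
\begin{prf}
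Otherwise there are $(V_k,a_k)$ for which the left hand side is $1$ and the bracket tends to zero. By the Schauder estimates, $\sup r|V_k|+|a_k|$ is bounded away from zero.

Away from the origin, a subsequence converges to a solution of $DV+a\xi=0$ on $\wh{Y}_1$ and of $DV=0$ on $\wh{Y}_2$, with $V=O(1/r)$. Such a singularity of a Dirac equation in dimension three is removable. As $\xi$ is not in the image of $D$ and both operators are injective, we get $a=0$ and $V=0$. So $\sup r|V_k|$ is bounded away from zero, and is attained at radii $r_k\to0$. We rescale $Z_k$ by $r_k^{-1}$ and multiply $V_k$ by $r_k$.

If $r_k/\rho_k\to\infty$ along a subsequence, the limit is a non--zero solution of the flat Dirac equation on $\R^3\setminus\{0\}$ which is $O(1/r)$. It extends over the origin and decays at infinity, which is impossible.

Otherwise we obtain a non--zero solution $(f,\theta)=O(1/r)$ of~(\ref{sl}) on $L$, for which the integral of $\star\theta$ over the waist is zero. The function $f$ is harmonic and decays, so $f=0$. As $L$ is simply connected, $\theta=dg$ for a harmonic function $g=O(\log r)$. Expand $g$ in spherical harmonics. A component of degree $l\geq1$ behaves like $r^l$ or $r^{-l-1}$ on each end. It must therefore decay on both ends, and so it vanishes. Thus $g$ is $SO(3)$--invariant. Its flux through the waist is zero, so it is constant. This is again a contradiction.
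\end{prf}

\begin{prp}\label{one}
For small $t>0$, exactly one element of $\mc{M}_\alpha(\varphi^{s,t})$ has $I=\{0\}$. It is rigid.
\end{prp}
\begin{prf}
{\em Existence.} Let $Z_\rho$ be $\rho L$ for $r\leq\rho^{3/4}$ and $\wh{Y}_1\sqcup\wh{Y}_2$ for $r\geq2\rho^{3/4}$. In between, both are graphs of size $O(\rho^{3/2})$ over $P_0$ and $P_+$, and we interpolate by a radial cut--off. Then $Z_\rho$ has a neck of size $\rho$ as $\rho\to0$, and
$$
\|F(0,0)\|'\leq C\rho^{3/2}\rho^{3/4}=C\rho^{9/4}.
$$
The linearisation $D_\rho$ is homotopic, through equivariant elliptic operators, to the Dirac operator of type $(Y,e)$. It thus has index zero. By Lemma~\ref{estimate}, the derivative of $(V,t)\mapsto(F(V,t),\ell(V))$ at $(0,0)$ is bijective, with uniformly bounded inverse.

We have $|V|/r+|\nabla V|\leq C\|V\|/r^2$ and $r\geq\rho$. So on the ball $\|V\|+|t|\leq b$, with $b\ll\rho^2$, the nonlinear part of $F$ has Lipschitz constant at most $Cb\rho^{-2}$. The contraction principle yields a solution of $F=0$ and $\ell=0$ with $\|V\|+|t|\leq C\rho^{9/4}$, which depends continuously on $\rho$. One half of its graph is an element of $\mc{M}_\alpha(\varphi^{s,t(\rho)})$ with a single neck of size $\rho$. By~(\ref{balance}),
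$$
t(\rho)=\big(4\pi/3+o(1)\big)\rho^3 .
$$
Hence $t(\rho)$ takes every small positive value.

\medskip

{\em The position of the neck.} Let $t_k\to0$, and let $T_k$ be any solutions with $I=\{0\}$. By~(\ref{balance}) we may take $\rho_k=(3t_k/4\pi)^{1/3}$ in~(N). We claim that $x_k=o(\rho_k)$.

Fix a large $R$. Cut out the neck, and use a radial cut--off on $R\rho_k\leq|x-x_k|\leq2R\rho_k$ to fill in the two sheets by disks of $x_k+P_0$ and $x_k+P_+$. This gives two closed invariant submanifolds through $x_k$. By~(N) they are graphs of $C^1$--small normal fields $V_i$ over $\wh{Y}_i$. On them, the form $\chi$ of $\varphi^{s,0}$ is $O(R^{-3})+o(1)$ in $B_{2R\rho_k}(x_k)$ and $O(t_k)$ elsewhere. Since $D$ is injective on $\wh{Y}_i$, the $L^p$ estimates absorb the quadratic terms and give
$$
\|V_i\|_{W^{1,p}}\leq C\big(R^{-3}+o(1)\big)(R\rho_k)^{3/p},\qquad p=2,\,6 .
$$
The inequality $\|V\|_\infty^2\leq C\|V\|_{W^{1,2}}\|V\|_{W^{1,6}}$ now yields $\|V_i\|_\infty\leq C(R^{-2}+o(1))\rho_k$. As $R$ is arbitrary, $x_k$ is within $o(\rho_k)$ of both $\wh{Y}_i$. The claim follows from $P_0\cap P_+=\{0\}$. Thus $\wh{T}_k$ has a neck of size $\rho_k$.

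\medskip

{\em Uniqueness.} Let $T_k'$ be a second such sequence for the same $t_k$. Then $\wh{T}_k'$ is the graph of a normal field $V_k$ over $Z_k=\wh{T}_k$, and $V_k/r$ tends to zero in $C^{1,1/2}$ for the metric $r^{-2}g$. From $F(0,t_k)=F(V_k,t_k)=0$ we get $\|D_kV_k\|'=o(\|V_k\|)$. We compute the difference of the fluxes in two ways, by Stokes' theorem between $\Gamma_k$ and its displacement, and by~(\ref{balance}):
$$
\rho_k\big(\ell_k(V_k)+o(\|V_k\|)\big)=t_k\Big(\int_{\wh{T}'_k}\zeta_{t_k}-\int_{\wh{T}_k}\zeta_{t_k}\Big)=O\big(\rho_k^3\|V_k\|\big).
$$
So $\ell_k(V_k)=o(\|V_k\|)$, and Lemma~\ref{estimate} with $a=0$ gives $V_k=0$ for large $k$.

\medskip

{\em Rigidity.} If $D_kV=0$, then the Lie derivative of the form~(\ref{zeta}) along $V$ pulls back to zero on the part of $\wh{T}_k$ which is bounded by $\Gamma_k$ and lies near $\wh{Y}_1$. Integrating over this part gives $\rho_k\ell_k(V)=O(t_k\|V\|)$. Lemma~\ref{estimate} again gives $V=0$ for large $k$. As the index is zero, $D_k$ is bijective.
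\end{prf}

\begin{prf}[ of Theorem~\ref{main}]
Fix a small $t>0$ and put $\varphi^s=\varphi^{s,t}$. The class $[\tau^s]$ is constant by Section~\ref{family}. By Proposition~\ref{isolated}, for all $s$ the elements of $\mc{M}_\alpha(\varphi^s)$ are supported in $\overline{M}_{s,\delta/2}$ and do not decompose. For $s=0$ and $s=1$, Corollary~\ref{smooth} and Proposition~\ref{one} show that all elements are smooth immersions. Those of index zero are rigid, have type $(Y,e)$, and correspond bijectively to the positive points in~(\ref{table}).

In case~(A) there is no positive point for $s=0$, so $\mc{M}_\alpha$ is empty. For $s=1$ the only possibility is $I=\{q_+\}$.

In case~(B) with $s=0$, the only possibility is $I=\{p\}$, and the solution is embedded. For $s=1$, the sets $I=\{p\}$ and $I=\{q_+\}$ give one rigid solution each, with one positive and one negative double point. Any other solution has $I=\{p,q_+\}$ and index $1$. The double point near $q_-$ is present in all of them.
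\end{prf}

\begin{rmk}
In case~(A), the solution disappears for some intermediate value of $s$, although $t$ stays positive and the class never splits. The proof does not identify the degeneration which occurs there, since Lemma~\ref{positive} makes this unnecessary.
\end{rmk}

\section{A torsion--free example}\label{flat}
For one topological type, a disappearance can be seen explicitly in flat $\R^7$, with complete coassociatives. Here the structure is fixed and the boundary condition moves. For small $t$ let $a$ be the cube root of $1+it$ close to $1$, and put
$$
X'_t=\{0\}\times\{z_1^2+z_2^2+z_3^2=a^2\},\qquad X''=\R\times e^{i\pi/6}\R^3 .
$$
These are disjoint coassociatives. Let $\alpha$ be the generator of $H_3(\R^7,X'_t\cup X'')\cong\Z$ on which $\varphi_0$ is positive. The period of $\varphi_0$ on $\alpha$ is $4\pi/3$ for all $t$.

\begin{prp}
For $t>0$, the only associative current in the class $\alpha$ is
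$$
Y_t=\{\gamma x\,|\,x\in S^2,\ \gamma^3\in[0,1]+it,\ 0<\arg\gamma\leq\pi/6\}\cong S^2\times[0,1],
$$
and it is rigid. For $t=0$ it is the unit ball of $\R^3$. For $t<0$ there is none.
\end{prp}
\begin{prf}
Let $T$ be an associative current with boundary in $X=X_t'\cup X''$. For a vector field $V$ tangent to $X$, the first variation of $T$ equals $\partial T(V\llcorner\varphi_0)=0$. Taking $V=x_0\partial_{x_0}$ shows that the tangent planes of $T$ are special lagrangian. The field $V=m_{jk}\nabla m_{jk}$ vanishes on $X''$ and is tangent to the quadric. It shows that $dm_{jk}$ vanishes on these planes. They therefore contain the directions of the $SO(3)$--orbits. These orbits are then isotropic, which forces all $m_{jk}$ to vanish.

So $T$ consists of compact pieces of leaves of $\mc{N}$, at constant values of $x_0$, with boundary in $X$. A leaf meets $X''$ at most in its waist, and $X'_t$ meets $\R\times\mc{N}$ in the sphere $aS^2$. Hence $T$ lies in the leaf through $aS^2$. For $t>0$ this leaf is $t^{1/3}L$, and its only compact piece is $Y_t$. For $t=0$ it is the punctured plane $P_0$. For $t<0$ it is a dilate of $\overline{L}$, which misses $X''$.

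The Euler numbers of $Y_t$ are $-2$ and $0$, so its index is zero. For an element $(f,\theta)$ of the kernel of~(\ref{sl}), the function $f$ and the normal component of $\theta$ vanish on $X_t'$, and $\theta$ pulls back to zero on the other boundary sphere. Thus $\int|df|^2=\pm\int_{\partial Y_t}f\,d\theta=0$, and $f=0$. Then $\theta=dg$ for a harmonic function $g$ with a Neumann condition on one sphere and a constant value on the other. Hence $\theta=0$.
\end{prf}

\end{document}
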